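\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\EE}{\mathbf{E}}
\newcommand*{\dif}{\mathrm{d}}
\newcommand*{\im}{\operatorname{im}}
\newcommand*{\Gb}{G_{\bullet}}
\newcommand*{\poly}{\mathrm{poly}(\Z,\Gb)}
\newcommand*{\HK}{\mathrm{HK}}
\newcommand*{\HKZ}{\mathcal{Z}}
\newcommand*{\Pol}{\mathcal{P}}
\newcommand*{\Cj}{\mathcal{C}}
\newcommand*{\fg}{\mathfrak{g}}
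\newcommand*{\fh}{\mathfrak{h}}
\newcommand*{\AN}{\mathcal{A}_{N}^{s,p}}
\newcommand*{\veps}{\varepsilon}
\newcommand{\aveFn}{\frac{1}{|\Phi_N|}\sum_{n\in \Phi_N}}

\begin{document}
\title[Optimal regularity in the uniform Wiener-Wintner theorem]{Optimal regularity in the uniform Wiener-Wintner theorem for nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine exactly which Sobolev norms can be used in the uniform Wiener-Wintner estimate for nilsequences of Eisner and Zorin-Kranich, for every filtered nilmanifold and every exponent $1<p\leq\infty$, including the endpoint.
The estimate is proved by Fourier analysis on cubes in local polynomial coordinates, and the matching counterexamples are random.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $T$ be an invertible measure preserving transformation of a probability space $(X,\mu)$ and let $f\in L^{1}(X)$.
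Wiener and Wintner \cite{WW} showed that, for $x$ outside a single null set, the averages
\[
\frac1N\sum_{n=1}^{N}f(T^{n}x)\lambda^{n}
\]
converge for all $\lambda$ of modulus one simultaneously.
Lesigne \cite{Les90,Les93} admitted polynomial phases as weights, and Host and Kra \cite{HK09} admitted all nilsequences.

A second line of work concerns uniformity with respect to the weight.
It begins with Bourgain \cite{Bou} for linear phases and continues with Frantzikinakis \cite{Fra} for polynomial phases and with Eisner and Zorin-Kranich \cite{EZK} for nilsequences.
In the last result the weights come from a ball in a Sobolev space on a nilmanifold.
The purpose of this article is to find out how many derivatives are needed.

Let $Y=G/\Gamma$ be a nilmanifold of dimension $d\geq1$ and let $\Gb$ be a $\Gamma$-rational filtration of length $l\geq 1$ on $G$.
The group $G$ need not be connected.
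We put
\[
d_{r}=\dim G_{r},\qquad b_{r}=d_{r}-d_{r+1},
\]
and fix a tempered F\o{}lner sequence $(\Phi_{N})$ in $\Z$.
Definitions are collected in Section~\ref{sec:tools}.
For $s>0$ and $1<p\leq\infty$ consider
\[
\AN f(x)=\sup\Big\{\Big|\aveFn f(T^{n}x)F(g(n)\Gamma)\Big| : g\in\poly,\ F\in C(Y),\ \|F\|_{W^{s,p}(Y)}\leq1\Big\},
\]
where $W^{s,\infty}$ is the H\"older scale.
The main theorem of Eisner and Zorin-Kranich \cite[Theorem 4.1]{EZK} states that for ergodic systems and bounded $f$ the estimate
\begin{equation}\label{eq:ww}
\limsup_{N\to\infty}\AN f(x)\leq C\|f\|_{U^{l+1}(X)}\quad\text{for a.e.\ }x\in X
\end{equation}
holds with
\[
p=2^{l},\qquad s=k_{0}:=\sum_{r=1}^{l}b_{r}\binom{l}{r-1}.
\]
An example due to Assani \cite[Example 5.1]{EZK} shows that some smoothness is necessary, and it is suggested in \cite{EZK} that $k_{0}$ is not optimal.
Without uniformity in the weight, and for linear $g$, an argument of Host and Kra gives the space $W^{d(2^{l}-1),2}$, see \cite[Remark 4.4]{EZK}.
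We are not aware of any later reduction of these orders.

The critical order turns out to be
\begin{equation}\label{eq:critical}
s(p)=\sum_{r=1}^{l}b_{r}\max\Big(\frac1p,\sigma_{r}\Big),
\qquad\text{where}\quad
\sigma_{r}=\frac{1}{2^{l+1}}\sum_{j=0}^{r-1}\binom{l}{j}.
\end{equation}
The following is a consequence of our main estimate, Theorem~\ref{thm:main}, and of the counterexamples in Section~\ref{sec:counter}.

\begin{theorem}[Optimal Sobolev order]\label{thm:optimal}
Let $Y$ and $\Gb$ be as above, $1<p\leq\infty$ and $s>0$.
There is a constant $C$ such that \eqref{eq:ww} holds for all ergodic systems and all $f\in L^{\infty}(X)$ if and only if $s>s(p)$.
\end{theorem}

Since $0<\sigma_{1}<\dots<\sigma_{l}<1/2$, we have $s(p)=d/p$ for $p\leq2$ and $s(p)<d/2$ for $p>2$.
Thus any number of derivatives above $d/2$ in $L^{2}$ is enough, whatever the step, whereas $k_{0}\geq d$.
Here are three examples.
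\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
 & $k_{0}$ & $s(2^{l})$ & $s(\infty)$\\ \hline
$d$-dimensional torus, $l=1$ & $d$ & $d/2$ & $d/4$\\
Heisenberg nilmanifold, $l=2$, $(b_{1},b_{2})=(2,1)$ & $4$ & $7/8$ & $5/8$\\
circle, polynomials of degree $l\geq2$ & $l$ & $\frac12-2^{-l-1}$ & $\frac12-2^{-l-1}$
\end{tabular}
\end{center}
For the circle with $l=1$ the value $1/4$ is Sz\'asz's classical H\"older threshold for $\hat F\in\ell^{4/3}$, see \cite[Chapter VI]{Zyg}.

Below the critical order the averages are still controlled by a power of the uniformity seminorm, and we also find the critical power.
For $0<\theta\leq1$ put
\[
s(p,\theta)=\sum_{r=1}^{l}b_{r}\max\Big(\frac1p,\theta\sigma_{r}\Big),
\]
so that $s(p,1)=s(p)$, and $s(p,\theta)=d/p$ whenever $\theta\leq 1/p$.

\begin{theorem}[Rough weights]\label{thm:rough}
Let $1<p\leq\infty$, $s>0$ and $0<\theta<1$.
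The estimate
\begin{equation}\label{eq:ww-theta}
\limsup_{N\to\infty}\AN f(x)\leq C\|f\|_{U^{l+1}(X)}^{\theta}\|f\|_{\infty}^{1-\theta}\quad\text{for a.e.\ }x\in X
\end{equation}
holds, with one constant for all ergodic systems and all $f\in L^{\infty}(X)$, if $s>s(p,\theta)$, and it fails if $s<s(p,\theta)$.
For $p=\infty$ it holds if and only if $s\geq\theta s(\infty)$.
\end{theorem}

We do not decide the borderline $s=s(p,\theta)$ when both $\theta<1$ and $p<\infty$, and we leave $p=1$ aside.
Small values of $\theta$ give the optimal form of \cite[Theorem 1.2]{EZK}, in which $\HKZ_{l}(X)$ denotes the Host-Kra factor of order $l$.

\begin{corollary}[Uniform convergence to zero]\label{cor:zero}
Let $(X,\mu,T)$ be ergodic, let $f\in L^{1}(X)$ satisfy $\E(f|\HKZ_{l}(X))=0$, and let $1<p\leq\infty$.
If $s>d/p$, then $\AN f\to0$ almost everywhere.
The convergence is uniform on $X$ if $(X,T)$ is a uniquely ergodic topological system and $f$ is continuous.
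If $s\leq d/p$, then $\AN f(x)=\infty$ whenever $\sum_{n\in\Phi_{N}}f(T^{n}x)\neq0$.
\end{corollary}
This corollary can also be derived from \cite{EZK} by compactness of the Sobolev embedding.
Theorem~\ref{thm:optimal} shows that the quantitative estimate has a different threshold as soon as $s(p)>d/p$.

The proof in \cite{EZK} is an induction on $l$ that spends derivatives on a vertical Fourier series at each step.
We use no induction on $l$.
In exponential coordinates the cubes of a nilmanifold are locally the cubes of an abelian group, and a single Fourier expansion on a space of cubes suffices.
Several ingredients have precedents.
The passage from nilsequences to locally polynomial phases appears in the $2$-step case in Green and Tao \cite[Appendix B]{GT08}.
Our treatment of smooth cutoffs is the corner completion argument of Host and Kra \cite[Section 5]{HK09} and Green and Tao \cite[Section 11]{GT10}.
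Lemma~\ref{lem:holder} is of the same type as Finner's inequality \cite{Fin}, and Lemma~\ref{lem:matching} is a linear algebra version of the reflection argument familiar from graph norms, cf.\ Conlon and Lee \cite{CL}.
Random signs are used already in Assani's example.

The underlying inequality is finitary.
In Section~\ref{sec:finite} we use it to obtain the sharp exponent in the converse to the inverse theorem for the Gowers norms.

\section{Notation and tools}\label{sec:tools}
From now on $k=l+1$.
We write $\T=\R/\Z$, $e(t)=e^{2\pi it}$ and $[N]=\{1,\dots,N\}$.
Complex conjugation is denoted by $\Cj$, and the average over a finite set $A$ by $\E_{h\in A}$.
For a set $A$ we put $A^{[j]}=A^{\{0,1\}^{j}}$.
Vertices $\omega\in\{0,1\}^{j}$ are identified with subsets of $[j]$, of cardinality $|\omega|$.
Implied constants may depend on the filtered nilmanifold, its Mal'cev basis, the choice of Sobolev norm, and $s,p,\theta$.

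A sequence of finite sets $\Phi_{N}\subset\Z^{m}$ is a \emph{F\o{}lner sequence} if $|\Phi_{N}\triangle(\Phi_{N}+h)|=o(|\Phi_{N}|)$ for each $h$.
It is \emph{tempered} if moreover $|\bigcup_{j<N}(\Phi_{N}-\Phi_{j})|=O(|\Phi_{N}|)$.
Along tempered sequences the pointwise ergodic theorem holds in $L^{1}$, by Lindenstrauss \cite{Lin}.
Functions $f\in L^{\infty}(X)$ are taken to be defined everywhere and bounded by $\|f\|_{\infty}$.

\begin{definition}[Fully generic point]
Let $(X,\mu,T)$ be ergodic and $f\in L^{\infty}(X)$.
A point $x$ is \emph{fully generic for $f$} if $\E_{n\in\Phi_{N}}\Psi(T^{n}x)\to\int\Psi\,\dif\mu$ for every finite product $\Psi$ of shifts of $f$ and $\bar f$.
\end{definition}
Almost every point is fully generic.

\begin{definition}[Box norm]
Let $\Omega=\Omega_{1}\times\dots\times\Omega_{j}$ be a product of finite nonempty sets.
For $h^{0},h^{1}\in\Omega$ and $\omega\in\{0,1\}^{j}$ put $h^{\omega}=(h_{1}^{\omega_{1}},\dots,h_{j}^{\omega_{j}})$.
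We call $(h^{\omega})_{\omega}$ a \emph{box}.
For $f\colon\Omega\to\C$ let
\[
\|f\|_{\square}^{2^{j}}=\E_{h^{0},h^{1}\in\Omega}\prod_{\omega\in\{0,1\}^{j}}\Cj^{|\omega|}f(h^{\omega}).
\]
\end{definition}
This is a norm for $j\geq2$, and the Gowers-Cauchy-Schwarz inequality
\begin{equation}\label{eq:gcs}
\Big|\E_{h^{0},h^{1}\in\Omega}\prod_{\omega}\Cj^{|\omega|}f_{\omega}(h^{\omega})\Big|\leq\prod_{\omega}\|f_{\omega}\|_{\square}
\end{equation}
holds, see \cite[Appendix B]{GT10}.
In particular $|\E f|\leq\|f\|_{\square}\leq\|f\|_{\infty}$.
Moreover,
\begin{equation}\label{eq:contraction}
\|fw\|_{\square}\leq\|w\|_{\infty}\|f\|_{\square}\quad\text{if $w$ is independent of one of the $j$ variables.}
\end{equation}
Indeed, a unimodular $w$ of this kind cancels in the product over a box, and every such $w$ with $|w|\leq1$ is the mean of two unimodular ones.

\begin{definition}[Gowers-Host-Kra seminorms]
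For an ergodic system and $f\in L^{\infty}(X)$ let
\[
\|f\|_{U^{1}(X)}=\Big|\int f\,\dif\mu\Big|,\qquad
\|f\|_{U^{j+1}(X)}^{2^{j+1}}=\lim_{K\to\infty}\E_{h,h'\in[K]}\|T^{h}f\cdot T^{h'}\bar f\|_{U^{j}(X)}^{2^{j}}.
\]
\end{definition}
These are the seminorms of Host and Kra \cite{HK05}, in the smoothed form of \cite[Section 2]{EZK}.
One has $\|f\|_{U^{k}(X)}=0$ if and only if $\E(f|\HKZ_{l}(X))=0$.
Write $\Sigma h=h_{1}+\dots+h_{k}$, and for $B=[K_{1}]\times\dots\times[K_{k}]$ put
\[
\Psi_{B}(x)=\big\|\,B\ni h\mapsto f(T^{\Sigma h}x)\,\big\|_{\square}^{2^{k}}.
\]
The mean ergodic theorem and the recursive definition give
\begin{equation}\label{eq:box-to-U}
\lim_{K_{k}\to\infty}\cdots\lim_{K_{1}\to\infty}\int\Psi_{B}\,\dif\mu=\|f\|_{U^{k}(X)}^{2^{k}}.
\end{equation}

We follow the conventions of \cite{EZK} on nilmanifolds.
Thus $G$ is a nilpotent Lie group whose identity component $G^{o}$ is simply connected, and $\Gamma$ is a discrete cocompact subgroup.

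\begin{definition}[Rational filtration, polynomial]
A \emph{filtration} of length $l$ is a chain of closed subgroups $G=G_{0}=G_{1}\geq G_{2}\geq\dots$ with $G_{l+1}$ trivial and $[G_{i},G_{j}]\subset G_{i+j}$.
It is \emph{$\Gamma$-rational} if each $\Gamma\cap G_{i}$ is cocompact in $G_{i}$ and there is an adapted Mal'cev basis $X_{1},\dots,X_{d}$ of the Lie algebra $\fg$.
We only use that $\exp X_{i}\in\Gamma$ and that the last $d_{r}$ basis vectors span the Lie algebra $\fg_{r}$ of $G_{r}$.

Let $D_{h}g(n)=g(n)^{-1}g(n+h)$.
The set $\poly$ consists of the maps $g\colon\Z\to G$ such that $D_{h_{1}}\cdots D_{h_{j}}g$ takes values in $G_{j}$ for all $j$ and $h_{1},\dots,h_{j}$.
\end{definition}
The set $\poly$ is shift invariant, and it is a group under pointwise multiplication by Leibman \cite{Lei02}.
The basis identifies $\fg$ with $\R^{d}=\R^{b_{1}}\times\dots\times\R^{b_{l}}$.
We call the factors \emph{blocks}, and we split $\T^{d}$ in the same way.

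For an abelian group $A$ let $\Pol^{j}_{r}(A)\subset A^{[j]}$ be the group of polynomials of degree at most $r$ on $\{0,1\}^{j}$, that is, of the maps
\[
v_{\omega}=\sum_{S\subset\omega,\ |S|\leq r}c_{S},\qquad c_{S}\in A.
\]
The coefficients $c_{S}$ are unique, and the group is invariant under the symmetries of the cube.
If $v^{0},v^{1}$ are the restrictions of $v\in A^{[j]}$ to two opposite faces, then
\begin{equation}\label{eq:faces}
v\in\Pol^{j}_{r}(A)\iff v^{0},v^{1}\in\Pol^{j-1}_{r}(A)\text{ and }v^{1}-v^{0}\in\Pol^{j-1}_{r-1}(A).
\end{equation}
In particular, $\sum_{\omega}(-1)^{|\omega|}v_{\omega}=0$ for $v\in\Pol^{j}_{r}(A)$ with $r<j$.
The numbers in \eqref{eq:critical} are
\[
\sigma_{r}=2^{-k}m_{r},\qquad m_{r}:=\sum_{j<r}\binom lj=\dim\Pol^{l}_{r-1}(\R).
\]

\begin{definition}[Cubes]
For $a\in G$ and $S\subset[k]$ let $a^{S}\in G^{[k]}$ have entry $a$ at the vertices $\omega\supset S$ and entry $1$ elsewhere.
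The \emph{Host-Kra group} $\HK(\Gb)$ is generated by the elements $a^{S}$ with $a\in G_{|S|}$.
Its image in $Y^{[k]}$ is denoted by $\HK(Y)$.
\end{definition}
We recall the standard properties of this group, see \cite[Appendix B]{GTZ} and \cite{HK18}.
Order the subsets of $[k]$ linearly, by increasing cardinality.
Every $c\in G^{[k]}$ is uniquely an ordered product $\prod_{S}a_{S}^{S}$, and $a_{S}$ is a word in the entries $c_{\omega}$, $\omega\subset S$.
One has $c\in\HK(\Gb)$ if and only if $a_{S}\in G_{|S|}$ for all $S$.
Hence $\HK(\Gb)$ is a closed subgroup with Lie algebra
\begin{equation}\label{eq:lie}
\HK(\fg_{\bullet})=\prod_{r=1}^{l}\Pol^{k}_{r}(\R^{b_{r}}).
\end{equation}
The products over final segments of the ordering form a normal series with quotients $G_{|S|}$.
It follows that $\Gamma^{[k]}\cap\HK(\Gb)$ is cocompact in $\HK(\Gb)$.
Therefore $\HK(Y)$ is an injectively immersed compact homogeneous space, and thus an embedded submanifold of $Y^{[k]}$.
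Finally, repeated use of $g(n+h)=g(n)D_{h}g(n)$ shows that
\begin{equation}\label{eq:poly-cubes}
(g(n+\omega\cdot h))_{\omega}\in\HK(\Gb)\quad\text{for }g\in\poly,\ n\in\Z,\ h\in\Z^{k}.
\end{equation}

\begin{definition}[Sobolev space]
For $1<p<\infty$ let $W^{s,p}(\T^{d})=(1-\Delta)^{-s/2}L^{p}(\T^{d})$.
Let $W^{s,\infty}(\T^{d})$ be the H\"older space $C^{s}$ if $s$ is not an integer, and the space of functions with bounded weak derivatives up to order $s$ otherwise.
The spaces $W^{s,p}(Y)$ are defined by charts and a partition of unity.
\end{definition}
For integer $s$ and finite $p$ this norm is equivalent to the one in \cite{EZK}.
We use the following standard facts, see \cite{Tri}.
A trigonometric polynomial has \emph{degree at most $M$} if its frequencies lie in $[-M,M]^{d}$.
Every $F\in W^{s,p}(\T^{d})$ has a Littlewood-Paley decomposition
\begin{equation}\label{eq:LP}
F=\sum_{j\geq0}P_{j},\qquad\deg P_{j}\leq2^{j},\qquad\|P_{j}\|_{p}\lesssim2^{-js}\|F\|_{W^{s,p}}.
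\end{equation}
If $s>d/p$, then the series converges uniformly and $\|F\|_{\infty}\lesssim\|F\|_{W^{s,p}}$.
If $s\leq d/p$, then the smooth functions in the unit ball of $W^{s,p}$ are not uniformly bounded.
For integers $m>s$ one has $\|F\|_{W^{s,p}}\lesssim\|F\|_{p}^{1-s/m}\|F\|_{W^{m,p}}^{s/m}$.

For integers $M\geq1$ we denote by $V_{M}$ the de la Vall\'ee Poussin kernel on a torus $\T^{b}$.
It has degree at most $2M$, reproduces polynomials of degree at most $M$, and satisfies $\|V_{M}\|_{q}\lesssim M^{b(1-1/q)}$ for $1\leq q\leq\infty$.

\section{Local polynomial coordinates}\label{sec:local}
In this section $\Omega=\Omega_{1}\times\dots\times\Omega_{k}$ is an arbitrary product of finite nonempty sets.
No constant depends on $\Omega$.

\begin{definition}[Cubic and locally polynomial maps]
A map $y\colon\Omega\to Y$ is \emph{cubic} if $(y(h^{\omega}))_{\omega}\in\HK(Y)$ for every box $(h^{\omega})_{\omega}$.
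A map $\phi\colon\Omega\to\T^{d}$ is \emph{locally polynomial on $Q\subset\Omega$} if
\[
(\phi(h^{\omega}))_{\omega}\in\prod_{r=1}^{l}\Pol^{k}_{r}(\T^{b_{r}})
\]
for every box all of whose vertices lie in $Q$.
\end{definition}
By \eqref{eq:poly-cubes}, the map $h\mapsto g(n+\Sigma h)\Gamma$ is cubic on every finite product set in $\Z^{k}$.
If $\phi$ is locally polynomial on $Q$, then its alternating sum over each box in $Q$ vanishes.
Hence
\begin{equation}\label{eq:modulation}
\|f\,e(\xi\cdot\phi)\|_{\square}=\|f\|_{\square}\quad\text{for all $\xi\in\Z^{d}$ and all $f$ supported in $Q$.}
\end{equation}

\begin{lemma}[Cubes are locally linear]\label{lem:chart}
For every $y_{0}\in Y$ and all sufficiently small $0<\delta<1/2$, the map $\kappa(u)=\exp(u)y_{0}$ is a diffeomorphism from $I=(-\delta,\delta)^{d}$ onto an open subset of $Y$, and for $u\in I^{[k]}$ we have
\[
(\kappa(u_{\omega}))_{\omega}\in\HK(Y)\iff u\in\HK(\fg_{\bullet}).
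\]
\end{lemma}
\begin{proof}
The constant configuration $c=(y_{0})_{\omega}$ lies in $\HK(Y)$, and $\HK(Y)$ is its orbit under $\HK(\Gb)$.
This gives the implication from right to left.
Choose an open neighborhood $I'$ of $0$ on which $\kappa$ is a diffeomorphism.
Since the orbit is embedded, the image of $\HK(\fg_{\bullet})\cap(I')^{[k]}$ is a neighborhood of $c$ in the subspace topology of $\HK(Y)$.
It therefore contains $\HK(Y)\cap\kappa(I)^{[k]}$ for small $\delta$.
The converse implication now follows from injectivity of $\kappa$ on $I'$.
\end{proof}
We call such a $\kappa$ a \emph{good chart}, and we regard $I$ as a subset of $\T^{d}$.
By \eqref{eq:lie}, if $y$ is cubic, then $\kappa^{-1}\circ y$, extended arbitrarily to $\Omega$, is locally polynomial on $y^{-1}(\kappa(I))$.
The next lemma shows that localizing to a chart costs only a constant.

\begin{lemma}[Smooth cutoffs]\label{lem:cutoff}
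For every $\psi\in C^{\infty}(Y)$ there is a constant $C_{\psi}$ such that $\|f\cdot(\psi\circ y)\|_{\square}\leq C_{\psi}\|f\|_{\square}$ for all cubic maps $y\colon\Omega\to Y$ and all $f\colon\Omega\to\C$.
\end{lemma}
\begin{proof}
Let $\mathbf 1=(1,\dots,1)$, and consider the projection $\HK(Y)\to Y^{2^{k}-1}$ that forgets the vertex $\mathbf1$.
We claim that it is injective.
Suppose that $c,c'\in\HK(\Gb)$ agree modulo $\Gamma$ at all vertices other than $\mathbf1$.
In the factorization $c^{-1}c'=\prod_{S}a_{S}^{S}$ we then have $a_{S}\in\Gamma$ for $S\neq[k]$, while $a_{[k]}\in G_{k}$ is trivial.
So $c$ and $c'$ agree modulo $\Gamma$ at $\mathbf1$ as well.
The projection is also an immersion.
Indeed, every tangent vector to $\HK(Y)$ is induced by an element of $\HK(\fg_{\bullet})$, and such an element has alternating sum zero, so it vanishes if it vanishes away from $\mathbf1$.

By compactness the projection is an embedding.
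Hence there is $\Psi\in C^{\infty}(Y^{2^{k}-1})$ with $\psi(c_{\mathbf1})=\Psi((c_{\omega})_{\omega\neq\mathbf1})$ for all $c\in\HK(Y)$.
Using a partition of unity and Fourier series in products of charts, write
\[
\Psi=\sum_{j}\bigotimes_{\omega\neq\mathbf1}\Psi_{j,\omega},\qquad C_{\psi}:=\sum_{j}\prod_{\omega\neq\mathbf1}\|\Psi_{j,\omega}\|_{\infty}<\infty.
\]
Fix $h^{0}\in\Omega$.
For all $h^{1}\in\Omega$ we have $\psi(y(h^{1}))=\sum_{j}\prod_{\omega\neq\mathbf1}\Psi_{j,\omega}(y(h^{\omega}))$.
Each factor is independent of at least one coordinate of $h^{1}$, so \eqref{eq:contraction} and the triangle inequality complete the proof.
\end{proof}

By \eqref{eq:faces}, two opposite faces of a box on which $\phi$ is locally polynomial have images that differ by an element of the torus
\[
L=\prod_{r=1}^{l}\Pol^{l}_{r-1}(\T^{b_{r}})\subset(\T^{d})^{[l]},\qquad\dim L=\sum_{r=1}^{l}b_{r}m_{r}=2^{k}\sum_{r=1}^{l}b_{r}\sigma_{r}.
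\]
We will need to integrate over the cosets of $L$.
All compact groups carry their Haar probability measures.

\begin{lemma}[H\"older inequality on cubes]\label{lem:holder}
For $1\leq r\leq l$ and measurable $w_{\omega}\colon\T^{b}\to[0,\infty)$ we have
\[
\int_{\Pol^{l}_{r-1}(\T^{b})}\prod_{\omega\in\{0,1\}^{l}}w_{\omega}(v_{\omega})^{2}\,\dif v\leq\prod_{\omega\in\{0,1\}^{l}}\|w_{\omega}\|_{L^{1/\sigma_{r}}(\T^{b})}^{2}.
\]
\end{lemma}
\begin{proof}
Let $B(\nu)$ be the Hamming ball of radius $r-1$ around $\nu\in\{0,1\}^{l}$.
The restriction map $\Pol^{l}_{r-1}(\T^{b})\to(\T^{b})^{B(\nu)}$ is an isomorphism of compact groups.
For $\nu=0$ this holds because it is unitriangular in the coefficients $c_{S}$, and the general case follows by symmetry.
Every vertex belongs to exactly $m_{r}$ of the $2^{l}$ balls, so the integrand equals $\prod_{\nu}\prod_{\omega\in B(\nu)}w_{\omega}(v_{\omega})^{2/m_{r}}$.
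By H\"older's inequality the integral is at most
\[
\prod_{\nu}\Big(\int\prod_{\omega\in B(\nu)}w_{\omega}(v_{\omega})^{2^{k}/m_{r}}\,\dif v\Big)^{2^{-l}}
=\prod_{\omega}\Big(\int_{\T^{b}}w_{\omega}^{1/\sigma_{r}}\Big)^{2\sigma_{r}}.\qedhere
\]
\end{proof}

\begin{lemma}[Integration over cosets]\label{lem:coset}
Let $P$ be a trigonometric polynomial on $\T^{d}$ of degree at most $M\geq1$, and let $1\leq p\leq\infty$.
For every $t\in(\T^{d})^{[l]}$ we have
\[
\Big(\int_{L}\prod_{\omega\in\{0,1\}^{l}}|P(t_{\omega}+v_{\omega})|^{2}\,\dif v\Big)^{2^{-k}}
\lesssim M^{\sum_{r}b_{r}(1/p-\sigma_{r})_{+}}\|P\|_{p}.
\]
\end{lemma}
\begin{proof}
Write points of $\T^{d}$ in blocks as $(u_{1},\dots,u_{l})$.
Let $P_{r}(u_{r},\dots,u_{l})$ be the $L^{p}$ norm of $P$ in the variables $u_{1},\dots,u_{r-1}$, so that $P_{1}=|P|$ and $P_{l+1}=\|P\|_{p}$.
We claim that, pointwise in $u_{r+1},\dots,u_{l}$,
\[
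\|P_{r}\|_{L^{1/\sigma_{r}}(\dif u_{r})}\lesssim M^{b_{r}(1/p-\sigma_{r})_{+}}P_{r+1}.
\]
For $1/p\leq\sigma_{r}$ this is H\"older's inequality.
Otherwise use that $P=P*V_{M}$, the convolution being taken in the $r$-th block.
Minkowski's inequality gives $P_{r}\leq P_{r}*|V_{M}|$, and the claim follows from Young's inequality.

By Lemma~\ref{lem:holder} and the claim, integration over the $r$-th factor of $L$ replaces $\prod_{\omega}P_{r}^{2}$ by at most a constant times $M^{2^{k}b_{r}(1/p-\sigma_{r})_{+}}\prod_{\omega}P_{r+1}^{2}$.
Apply this for $r=1,\dots,l$ in turn.
\end{proof}

\section{The main estimate}\label{sec:estimate}
We call a triple $(s,p,\theta)$ with $1<p\leq\infty$ and $0<\theta\leq1$ \emph{admissible} if $s>s(p,\theta)$, or if $p=\infty$, $\theta<1$ and $s=\theta s(\infty)$.
In both cases $s>d/p$, so we may take the elements of $W^{s,p}(Y)$ to be continuous.

\begin{theorem}[Uniform control by uniformity seminorms]\label{thm:main}
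Let $(X,\mu,T)$ be ergodic, let $f\in L^{\infty}(X)$, and let $x$ be fully generic for $f$.
For all $l\geq1$ and $\veps>0$ there is $N_{0}$ with the following property.
For every nilmanifold $Y=G/\Gamma$ with a $\Gamma$-rational filtration of length $l$, every admissible $(s,p,\theta)$, all $F\in W^{s,p}(Y)$, $g\in\poly$ and $N\geq N_{0}$ we have
\[
\Big|\aveFn f(T^{n}x)F(g(n)\Gamma)\Big|\lesssim\|F\|_{W^{s,p}(Y)}\big(\|f\|_{U^{l+1}(X)}+\veps\big)^{\theta}\|f\|_{\infty}^{1-\theta}.
\]
If $(X,T)$ is a uniquely ergodic topological system and $f\in C(X)$, then a single $N_{0}$ works for all $x\in X$.
\end{theorem}

We deduce this from an inequality in which no dynamics appears.

\begin{theorem}[Control by box norms]\label{thm:box}
Let $(s,p,\theta)$ be admissible.
For every product $\Omega$ of $k$ finite nonempty sets, every cubic map $y\colon\Omega\to Y$, all $f\colon\Omega\to\C$ and $F\in W^{s,p}(Y)$ we have
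\[
\big|\E_{h\in\Omega}f(h)F(y(h))\big|\lesssim\|F\|_{W^{s,p}(Y)}\|f\|_{\square}^{\theta}\|f\|_{\infty}^{1-\theta}.
\]
\end{theorem}

The essential case is that of one chart and one frequency scale.

\begin{proposition}[Trigonometric polynomials]\label{prop:trig}
Let $\phi\colon\Omega\to\T^{d}$ be locally polynomial on $Q$, and let $f$ be supported in $Q$.
For every trigonometric polynomial $P$ of degree at most $M\geq1$, all $1\leq p\leq\infty$ and $0<\theta\leq1$ we have
\[
\big|\E_{h\in\Omega}f(h)P(\phi(h))\big|\lesssim M^{s(p,\theta)}\|P\|_{p}\|f\|_{\square}^{\theta}\|f\|_{\infty}^{1-\theta}.
\]
\end{proposition}
\begin{proof}
Suppose first that $\theta=1$.
Write the points of $\Omega$ as $(h,z)$ with $h\in\Omega_{1}\times\dots\times\Omega_{l}$ and $z\in\Omega_{k}$.
For $\mathbf h=(h^{0},h^{1})$ and $u\in(\T^{d})^{[l]}$ put
\[
\mathbf f(\mathbf h,z)=\prod_{\omega}\Cj^{|\omega|}f(h^{\omega},z),\qquad
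u(\mathbf h,z)=(\phi(h^{\omega},z))_{\omega},\qquad
\mathbf P(u)=\prod_{\omega}\Cj^{|\omega|}P(u_{\omega}),
\]
where $\omega$ runs over $\{0,1\}^{l}$.
For fixed $z$ the average over $h$ is bounded by the box norm in $l$ variables.
By Jensen's inequality this gives
\begin{equation}\label{eq:first-step}
\big|\E f\cdot(P\circ\phi)\big|^{2^{l}}\leq\E_{\mathbf h}\E_{z}\,\mathbf f(\mathbf h,z)\,\mathbf P(u(\mathbf h,z)).
\end{equation}
If $\mathbf f(\mathbf h,z)$ and $\mathbf f(\mathbf h,z')$ are both nonzero, then $(h^{\omega},z)_{\omega}$ and $(h^{\omega},z')_{\omega}$ are opposite faces of a box in $Q$, and so $u(\mathbf h,z)-u(\mathbf h,z')\in L$.
Thus we may choose $t(\mathbf h)$ such that
\[
u(\mathbf h,z)\in t(\mathbf h)+L\quad\text{whenever }\mathbf f(\mathbf h,z)\neq0.
\]

The frequencies $\eta=(\eta_{\omega})_{\omega}$ of $\mathbf P$ have entries in $[-M,M]$.
In the coordinates on $L$ given by the coefficients $c_{S}$, their restrictions to $L$ have entries in $[-2^{l}M,2^{l}M]$.
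Hence there are $O(M^{\dim L})$ distinct restrictions.
Let $E$ contain one frequency for each of them.
On every coset $t+L$ we can then write
\[
\mathbf P(u)=\sum_{\eta\in E}c_{\eta}(t)e(\eta\cdot u),\qquad
\sum_{\eta\in E}|c_{\eta}(t)|^{2}=\int_{L}|\mathbf P(t+v)|^{2}\,\dif v\leq A,
\]
where $A$ is the supremum of the integral over $t$.
Insert this expansion, with $t=t(\mathbf h)$, into \eqref{eq:first-step}.
The Cauchy-Schwarz inequality in $(\mathbf h,\eta)$ yields
\[
\big|\E f\cdot(P\circ\phi)\big|^{2^{k}}\leq A\sum_{\eta\in E}\E_{\mathbf h}\big|\E_{z}\,\mathbf f(\mathbf h,z)e(\eta\cdot u(\mathbf h,z))\big|^{2}.
\]
Fix $\eta$ and put $f_{\omega}=f\,e((-1)^{|\omega|}\eta_{\omega}\cdot\phi)$.
By \eqref{eq:gcs} and \eqref{eq:modulation} the corresponding summand is
\[
\E_{\mathbf h}\E_{z,z'}\prod_{\omega}\Cj^{|\omega|}f_{\omega}(h^{\omega},z)\,\Cj^{|\omega|+1}f_{\omega}(h^{\omega},z')
\leq\prod_{\omega}\|f_{\omega}\|_{\square}^{2}=\|f\|_{\square}^{2^{k}}.
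\]
Therefore
\[
\big|\E f\cdot(P\circ\phi)\big|\lesssim A^{2^{-k}}M^{\sum_{r}b_{r}\sigma_{r}}\|f\|_{\square}.
\]
Since $\sigma_{r}+(1/p-\sigma_{r})_{+}=\max(1/p,\sigma_{r})$, Lemma~\ref{lem:coset} finishes the case $\theta=1$.

Now let $\theta<1$.
If $\theta<1/p$, we may replace $\theta$ by $1/p$, because this does not change $s(p,\theta)=d/p$ and $\|f\|_{\square}\leq\|f\|_{\infty}$.
So assume that $q:=\theta p\geq1$.
Put $K(u)=\E_{h\in\Omega}f(h)V_{M}(\phi(h)-u)$.
For every $w\in L^{1}(\T^{d})$ we have
\[
\int Kw=\E f\cdot((V_{M}*w)\circ\phi).
\]
Clearly $\|K\|_{1}\lesssim\|f\|_{\infty}$.
The case already proved, applied to $V_{M}*w$, gives by duality $\|K\|_{q'}\lesssim M^{s(q,1)}\|f\|_{\square}$.
Since $1/p'=(1-\theta)+\theta/q'$, we obtain
\[
\big|\E f\cdot(P\circ\phi)\big|=\Big|\int KP\Big|\leq\|P\|_{p}\|K\|_{1}^{1-\theta}\|K\|_{q'}^{\theta}.
\]
It remains to note that $\theta s(q,1)=s(p,\theta)$.
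\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Choose finitely many good charts $\kappa_{i}$ and smooth functions $0\leq\psi_{i}\leq1$, compactly supported in their images, such that $\sum_{i}\psi_{i}^{2}=1$.
Put $f_{i}=f\cdot(\psi_{i}\circ y)$, $\phi_{i}=\kappa_{i}^{-1}\circ y$ and $F_{i}=(\psi_{i}F)\circ\kappa_{i}$, the last function being extended by zero to $\T^{d}$.
Then
\[
f\cdot(F\circ y)=\sum_{i}f_{i}\cdot(F_{i}\circ\phi_{i}),
\]
and $\phi_{i}$ is locally polynomial on the support of $f_{i}$.
We have $\|F_{i}\|_{W^{s,p}}\lesssim\|F\|_{W^{s,p}}$ and $\|f_{i}\|_{\infty}\leq\|f\|_{\infty}$, and Lemma~\ref{lem:cutoff} gives $\|f_{i}\|_{\square}\lesssim\|f\|_{\square}$.

Decompose $F_{i}$ as in \eqref{eq:LP} and apply Proposition~\ref{prop:trig} to each term.
If $s>s(p,\theta)$, the resulting series $\sum_{j}2^{j(s(p,\theta)-s)}$ converges and we are done.
If $p=\infty$, $\theta<1$ and $s=\theta s(\infty)$, we use the better of the trivial bound and the case $\theta=1$ of the proposition.
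This leads to
\[
\sum_{j\geq0}2^{-js}\min\big(\|f\|_{\infty},\,2^{js(\infty)}\|f\|_{\square}\big)\lesssim\|f\|_{\square}^{\theta}\|f\|_{\infty}^{1-\theta},
\]
as one sees by splitting the sum where the two terms in the minimum are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:box-to-U} there is a set $B=[K_{1}]\times\dots\times[K_{k}]$ with $\int\Psi_{B}\,\dif\mu<(\|f\|_{U^{k}(X)}+\veps)^{2^{k}}$.
Put
\[
\gamma_{N}=\max_{h\in B}\frac{|\Phi_{N}\triangle(\Phi_{N}+\Sigma h)|}{|\Phi_{N}|}.
\]
Since $x$ is fully generic, there is $N_{0}$ such that for all $N\geq N_{0}$
\[
\E_{n\in\Phi_{N}}\Psi_{B}(T^{n}x)\leq(\|f\|_{U^{k}(X)}+\veps)^{2^{k}},\qquad\gamma_{N}\leq1,\qquad\gamma_{N}\|f\|_{\infty}\leq\veps.
\]
The nilmanifold plays no role in this choice.
For such $N$, Theorem~\ref{thm:box} with the cubic maps $h\mapsto g(n+\Sigma h)\Gamma$ gives
\begin{align*}
\big|\E_{n\in\Phi_{N}}f(T^{n}x)F(g(n)\Gamma)\big|
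&\leq\E_{n\in\Phi_{N}}\big|\E_{h\in B}f(T^{n+\Sigma h}x)F(g(n+\Sigma h)\Gamma)\big|+\gamma_{N}\|f\|_{\infty}\|F\|_{\infty}\\
&\lesssim\|F\|_{W^{s,p}}\|f\|_{\infty}^{1-\theta}\Big(\E_{n\in\Phi_{N}}\Psi_{B}(T^{n}x)^{\theta/2^{k}}+\veps^{\theta}\Big).
\end{align*}
The claim follows by Jensen's inequality.
In the uniquely ergodic case $\Psi_{B}$ is continuous, so its averages converge uniformly and $N_{0}$ can be chosen independently of $x$.
\end{proof}

Letting $\veps\to0$ proves the positive assertions of Theorems~\ref{thm:optimal} and~\ref{thm:rough}.

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Let $s>d/p$ and choose $\theta>0$ so small that $s>s(p,\theta)$.
For bounded $f$, and in particular in the uniquely ergodic case, Theorem~\ref{thm:main} applies directly.
In general take bounded functions $\tilde f_{j}\to f$ in $L^{1}$ and put $f_{j}=\tilde f_{j}-\E(\tilde f_{j}|\HKZ_{l}(X))$.
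Then $f_{j}\to f$ in $L^{1}$ and $\|f_{j}\|_{U^{k}(X)}=0$.
The Sobolev embedding gives
\[
\AN f(x)\leq\AN f_{j}(x)+C\,\E_{n\in\Phi_{N}}|f-f_{j}|(T^{n}x).
\]
Hence $\limsup_{N}\AN f\leq C\|f-f_{j}\|_{1}$ almost everywhere for every $j$, as required.
For $s\leq d/p$ take constant sequences $g$ and use that the unit ball of $W^{s,p}(Y)$ contains smooth functions of arbitrarily large supremum.
\end{proof}

\section{Counterexamples}\label{sec:counter}
We now prove the negative assertions of Theorems~\ref{thm:optimal} and~\ref{thm:rough}.
Fix $1<p\leq\infty$ and $0<\theta\leq1$.
Let $\rho$ be the smallest $r\leq l$ with $\theta\sigma_{r}>1/p$, and let $\rho=l+1$ if there is none.
Put
\[
d'=d_{\rho},\qquad a=\sum_{r\geq\rho}b_{r}\sigma_{r},\qquad\text{so that}\qquad s(p,\theta)=\frac{d-d'}{p}+\theta a.
\]
If $d'=0$, then $s(p,\theta)=d/p$, and for $s\leq d/p$ we have $\AN f=\infty$ already for $f=1$.
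So assume that $d'\geq1$.
Then $p>2$ and $0<2a<d'$.

Let $H=G_{\rho}^{o}$ with Lie algebra $\fh=\fg_{\rho}$, and equip it with the filtration $H_{i}=G^{o}_{\max(i,\rho)}$.
This filtration is rational for $\Gamma\cap H$, and $Z=H\Gamma/\Gamma$ is a connected sub-nilmanifold of $Y$.
The group $\HK(H_{\bullet})$ is connected and has Lie algebra
\[
\HK(\fh_{\bullet})=\prod_{r\geq\rho}\Pol^{k}_{r}(\R^{b_{r}}).
\]
We integrate over the nilmanifolds $Z$ and $\HK(Z)$ with respect to their Haar probability measures.
For continuous $\varphi\colon Z\to\R$ put
\[
\|\varphi\|_{U^{k}(Z)}^{2^{k}}=\int_{\HK(Z)}\prod_{\omega}\varphi(c_{\omega})\,\dif c.
\]
Our examples oscillate randomly along $Z$ and are concentrated in the transverse directions.
First we realize this norm in a dynamical system.

We use the following theorem of Leibman \cite{Lei05}.
Let $G'/\Gamma'$ be a nilmanifold with $G'$ connected, and let $g'(n)=a_{1}^{p_{1}(n)}\cdots a_{j}^{p_{j}(n)}$ with $a_{i}\in G'$ and polynomials $p_{i}\colon\Z^{m}\to\Z$.
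Then the averages of each continuous function along $g'(n)\Gamma'$ converge for every F\o{}lner sequence in $\Z^{m}$.
Moreover, the sequence $g'(n)\Gamma'$ is \emph{well distributed}, meaning that these limits always equal the Haar integral, provided that its projection to the torus $G'/[G',G']\Gamma'$ is well distributed.

\begin{lemma}[A generic polynomial]\label{lem:generic}
There is $g\in\poly$ with values in $H$ such that the sequence $(g(n+\omega\cdot h)\Gamma)_{\omega}$, indexed by $(n,h)\in\Z\times\Z^{k}$, is well distributed in $\HK(Z)$.
\end{lemma}
\begin{proof}
Let $i$ range over $d-d'<i\leq d$, and let $r_{i}$ be the number of the block that contains $X_{i}$.
Choose real numbers $\alpha_{i}$ which together with $1$ are linearly independent over $\mathbb Q$, and set
\[
g(n)=\prod_{i}\exp(\alpha_{i}n^{r_{i}}X_{i}).
\]
Each factor lies in $\poly$, and hence so does $g$.
For $\omega\in\{0,1\}^{k}$ we have
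\[
(n+\omega\cdot h)^{r}=\sum_{S\subset\omega,\ |S|\leq r}q_{r,S}(n,h),
\]
where $q_{r,S}$ collects the terms of $(n+h_{1}+\dots+h_{k})^{r}$ that involve exactly the variables $h_{j}$ with $j\in S$, and possibly $n$.
The polynomials $q_{r,S}$ with $r\geq1$ and $|S|\leq r$ are nonzero and have no constant term, and no two of them share a monomial.
Let $X_{i}^{S}\in\fh^{[k]}$ have entry $X_{i}$ at the vertices $\omega\supset S$ and $0$ elsewhere.
The vectors $X_{i}^{S}$ with $|S|\leq r_{i}$ form a basis of $\HK(\fh_{\bullet})$, and
\[
(g(n+\omega\cdot h))_{\omega}=\prod_{i}\prod_{|S|\leq r_{i}}\exp(\alpha_{i}X_{i}^{S})^{q_{r_{i},S}(n,h)}.
\]
A nontrivial character of the torus in Leibman's theorem has the form $\exp(u)\mapsto e(\lambda(u))$ with a nonzero linear functional $\lambda$ on $\HK(\fh_{\bullet})$.
Since $\exp X_{i}^{S}\in\Gamma^{[k]}$, the numbers $\lambda(X_{i}^{S})$ are integers.
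Along our sequence the character has the phase $\sum_{i,S}\alpha_{i}\lambda(X_{i}^{S})q_{r_{i},S}(n,h)$.
Some nonconstant coefficient of this polynomial is a nontrivial integer combination of the $\alpha_{i}$, and is therefore irrational.
Weyl's theorem and Leibman's theorem give the claim.
\end{proof}

In particular, $g(n)\Gamma$ is well distributed in $Z$.
Since $\Sigma h^{\omega}=\Sigma h^{0}+\omega\cdot(h^{1}-h^{0})$, we also obtain, for continuous $\varphi_{\omega}$ and $B=[K_{1}]\times\dots\times[K_{k}]$,
\begin{equation}\label{eq:cube-limit}
\int_{\HK(Z)}\prod_{\omega}\varphi_{\omega}(c_{\omega})\,\dif c
=\lim_{\min K_{i}\to\infty}\lim_{N\to\infty}\E_{n\in[N]}\E_{h^{0},h^{1}\in B}\prod_{\omega}\varphi_{\omega}(g(n+\Sigma h^{\omega})\Gamma).
\end{equation}
By \eqref{eq:gcs} and H\"older's inequality in $n$, it follows that for real $\varphi_{\omega}$
\begin{equation}\label{eq:gcs-Z}
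\Big|\int_{\HK(Z)}\prod_{\omega}\varphi_{\omega}(c_{\omega})\,\dif c\Big|\leq\prod_{\omega}\|\varphi_{\omega}\|_{U^{k}(Z)}.
\end{equation}

\begin{lemma}[A test system]\label{lem:system}
There is a uniquely ergodic system $(X,T)$ with the following property.
For every continuous $\varphi\colon Z\to\R$ there is $f\in C(X)$ such that $\|f\|_{\infty}\leq\|\varphi\|_{\infty}$, $\|f\|_{U^{k}(X)}=\|\varphi\|_{U^{k}(Z)}$, and
\[
\Big|\int_{Z}\varphi F\Big|\leq\|F\|_{W^{s,p}(Y)}\liminf_{N\to\infty}\AN f(x)
\]
for all $x\in X$ and all nonzero $F\in C^{\infty}(Y)$.
\end{lemma}
\begin{proof}
Let $T$ be the shift on $Z^{\Z}$, and let $X$ be the orbit closure of $x^{*}=(g(n)\Gamma)_{n}$.
If a continuous function $\Psi$ depends on finitely many coordinates, then Leibman's theorem, applied on a power of $Z$, shows that the averages of $\Psi(T^{n}x^{*})$ converge along every F\o{}lner sequence.
Interlacing two sequences shows that the limit is always the same.
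Thus the ergodic averages of $\Psi$ converge to a constant uniformly on the orbit of $x^{*}$, and hence on $X$.
So $X$ is uniquely ergodic.

Put $f(x)=\varphi(x_{0})$.
The identity of the norms follows from \eqref{eq:box-to-U} and \eqref{eq:cube-limit}.
Given $x\in X$, choose $j_{N}$ with $|f(T^{n}x)-\varphi(g(n+j_{N})\Gamma)|\leq1/N$ for all $n\in\Phi_{N}$.
As $(\Phi_{N}+j_{N})$ is a F\o{}lner sequence,
\[
\E_{n\in\Phi_{N}}f(T^{n}x)F(g(n+j_{N})\Gamma)\to\int_{Z}\varphi F.
\]
Since $g(\cdot+j_{N})\in\poly$, the last assertion follows.
\end{proof}

Consequently \eqref{eq:ww} (for $\theta=1$) or \eqref{eq:ww-theta} (for $\theta<1$) implies
\begin{equation}\label{eq:necessary}
\Big|\int_{Z}\varphi F\Big|\lesssim\|F\|_{W^{s,p}(Y)}\|\varphi\|_{U^{k}(Z)}^{\theta}\|\varphi\|_{\infty}^{1-\theta}\quad\text{for all real }\varphi,F\in C^{\infty}(Y).
\end{equation}
We will disprove this for $s<s(p,\theta)$, and also for $s=s(p)$ if $\theta=1$.
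The expected $U^{k}$ norm of a random function is governed by the pairings of the vertices of the cube.
The next lemma says that the pairings by parallel edges contribute the most.

\begin{lemma}[Pairings]\label{lem:matching}
Let $\pi$ be a partition of $\{0,1\}^{k}$ into pairs, and let $1\leq r\leq l$.
The space $E_{\pi}$ of those $v\in\Pol^{k}_{r}(\R)$ that are constant on each pair has codimension at least $m_{r}$ in $\Pol^{k}_{r}(\R)$.
\end{lemma}
\begin{proof}
Fix a direction $i\in[k]$.
For $c\in\{0,1\}$ define a new pairing $\pi^{c}$ as follows.
It consists of the pairs of $\pi$ contained in the face $\{\omega_{i}=c\}$, their mirror images in the opposite face, and edges in direction $i$ on the remaining vertices.
We claim that
\begin{equation}\label{eq:reflection}
2\dim E_{\pi}\leq\dim E_{\pi^{0}}+\dim E_{\pi^{1}}.
\end{equation}
Let $A^{c}\subset\Pol^{l}_{r}(\R)$ consist of the polynomials on the face $\{\omega_{i}=c\}$ that are constant on the pairs of $\pi$ inside this face.
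Let $\pi_{\times}$ be the set of pairs that meet both faces.
Define
\[
\beta^{c}\colon A^{c}\to\big(\Pol^{l}_{r}(\R)/\Pol^{l}_{r-1}(\R)\big)\times\R^{\pi_{\times}}
\]
by recording the class of a polynomial and its value at that member of each pair in $\pi_{\times}$ which lies in the face.
By \eqref{eq:faces} we have $E_{\pi}=\{(v^{0},v^{1})\in A^{0}\times A^{1}:\beta^{0}v^{0}=\beta^{1}v^{1}\}$, and similarly $E_{\pi^{c}}=\{(v,v')\in A^{c}\times A^{c}:\beta^{c}v=\beta^{c}v'\}$.
Therefore
\begin{align*}
\dim E_{\pi}&=\dim\ker\beta^{0}+\dim\ker\beta^{1}+\dim(\im\beta^{0}\cap\im\beta^{1}),\\
\dim E_{\pi^{c}}&=2\dim\ker\beta^{c}+\dim\im\beta^{c},
\end{align*}
and \eqref{eq:reflection} follows.

Call a pairing \emph{$i$-symmetric} if it is invariant under the reflection in direction $i$ and all its pairs on which $\omega_{i}$ is not constant are edges in direction $i$.
Both $\pi^{0}$ and $\pi^{1}$ are $i$-symmetric.
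They are also $j$-symmetric for every $j\neq i$ for which $\pi$ is.
Applying \eqref{eq:reflection} for $i=1,\dots,k$ in turn, we find a pairing $\pi'$ that is $i$-symmetric for all $i$ and satisfies $\dim E_{\pi}\leq\dim E_{\pi'}$.
Every pair of $\pi'$ is an edge.
The reflections act transitively on the vertices, so all these edges are parallel.
By \eqref{eq:faces} the codimension of $E_{\pi'}$ is $\dim\Pol^{l}_{r-1}(\R)=m_{r}$.
\end{proof}

Fix a good chart $\kappa\colon I=(-\delta,\delta)^{d}\to Y$ at the point $\Gamma$, and identify $I$ with its image.
For small $\delta$ the proof of Lemma~\ref{lem:chart} shows that, in this chart, $Z$ is $\fh\cap I$ and $\HK(Z)$ is $\HK(\fh_{\bullet})\cap I^{[k]}$.
Haar measure on a simply connected nilpotent Lie group is Lebesgue measure in exponential coordinates.
So on these two sets the Haar measures are constant multiples of Lebesgue measure.

Fix $\chi\in C_{c}^{\infty}((-1/2,1/2)^{d})$ with $0\leq\chi\leq1$ and $\chi(0)=1$.
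For large $M$ let
\[
\chi_{M,\nu}(u)=\chi(Mu-\nu),\qquad R_{M}=\sum_{\nu}\epsilon_{M,\nu}\chi_{M,\nu},
\]
where $\nu$ runs over the points of $\Z^{d}\cap\fh$ with $|\nu|_{\infty}\leq\delta M/2$, and the $\epsilon_{M,\nu}$ are independent uniform random signs.
We write $\EE$ for the expectation with respect to the signs.

\begin{lemma}[Random bumps]\label{lem:random}
We have $\|R_{M}\|_{\infty}\leq1$ and
\[
\int_{Z}R_{M}^{2}=\sum_{\nu}\int_{Z}\chi_{M,\nu}^{2}\gtrsim1,\qquad
\|R_{M}\|_{W^{s,p}(Y)}\lesssim M^{s-(d-d')/p},\qquad
\EE\|R_{M}\|_{U^{k}(Z)}^{2^{k}}\lesssim M^{-2^{k}a}.
\]
\end{lemma}
\begin{proof}
The number of bumps is comparable to $M^{d'}$, and their supports are disjoint.
This gives the first two assertions.
It also gives the Sobolev bound for integer $s\geq 0$, and the general case follows by interpolation.

For $u\in I^{[k]}$ the quantity $\EE\prod_{\omega}R_{M}(u_{\omega})$ is bounded by $1$.
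It vanishes unless the support of each bump contains an even number of the points $u_{\omega}$.
In that case there is a pairing $\pi$ with $|u_{\omega}-u_{\omega'}|_{\infty}\leq1/M$ for all $\{\omega,\omega'\}\in\pi$.
By Lemma~\ref{lem:matching}, applied to each coordinate, the linear map $u\mapsto(u_{\omega}-u_{\omega'})_{\{\omega,\omega'\}\in\pi}$ has rank at least $\sum_{r\geq\rho}b_{r}m_{r}=2^{k}a$ on $\HK(\fh_{\bullet})$.
So for each $\pi$ these points $u$ form a subset of $\HK(Z)$ of measure $O(M^{-2^{k}a})$.
\end{proof}

\begin{proof}[Proof of the negative assertions of Theorems~\ref{thm:optimal} and~\ref{thm:rough}]
Assume \eqref{eq:necessary}.
Choose signs with $\|R_{M}\|_{U^{k}(Z)}\lesssim M^{-a}$ and take $\varphi=F=R_{M}$.
This gives
\[
1\lesssim M^{s-(d-d')/p-\theta a}=M^{s-s(p,\theta)}
\]
for all large $M$, and hence $s\geq s(p,\theta)$.
This completes the proof of Theorem~\ref{thm:rough}.

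It remains to exclude the case $\theta=1$, $s=s(p)$.
Let $J$ be large.
Since $2a<d'$, we can choose large scales $M_{1},\dots,M_{J}$ with
\begin{equation}\label{eq:scales}
M_{j}\geq2M_{j-1},\qquad M_{j}^{2a-d'}M_{j-1}^{2^{k}a}\leq J^{-2^{k}}\qquad(2\leq j\leq J).
\end{equation}
Put $\varphi=\sum_{j=1}^{J}M_{j}^{a}R_{M_{j}}$, with independent signs at different scales.
We will show that
\begin{equation}\label{eq:phi-bound}
\EE\|\varphi\|_{U^{k}(Z)}^{2^{k}}\lesssim J^{2^{k-1}-1},
\end{equation}
and we will construct a random smooth function $F$ with
\begin{equation}\label{eq:F-bound}
\EE\|F\|_{W^{s,p}}^{2}\lesssim J,\qquad\EE\int_{Z}\varphi F\gtrsim J.
\end{equation}
Together with \eqref{eq:necessary} and H\"older's inequality these bounds give $J\lesssim J^{1/2}J^{1/2-2^{-k}}$, which is false for large $J$.

To prove \eqref{eq:phi-bound}, expand its left-hand side into the terms
\[
\EE\int_{\HK(Z)}\prod_{\omega}M_{j_{\omega}}^{a}R_{M_{j_{\omega}}}(c_{\omega})\,\dif c,\qquad(j_{\omega})_{\omega}\in[J]^{[k]}.
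\]
Each term is $O(1)$ by \eqref{eq:gcs-Z}, H\"older's inequality and Lemma~\ref{lem:random}.
By symmetry of the signs, a term vanishes unless every index occurs an even number of times.
The terms with at most $2^{k-1}-1$ distinct indices contribute $O(J^{2^{k-1}-1})$.
In every remaining term each index that occurs does so exactly twice.
Let $j\geq2$ be the largest one, and let it occur at $\omega$ and $\omega'$.
The expectation of the integrand vanishes unless $|u_{\omega}-u_{\omega'}|_{\infty}\leq1/M_{j}$ in the chart.
The map $u\mapsto u_{\omega}-u_{\omega'}$ sends $\HK(\fh_{\bullet})$ onto $\fh$, so this happens on a set of measure $O(M_{j}^{-d'})$.
The term is therefore $O(M_{j}^{2a-d'}M_{j-1}^{2^{k}a})$.
By \eqref{eq:scales} all such terms together contribute $O(1)$, and \eqref{eq:phi-bound} is proved.

We turn to \eqref{eq:F-bound}.
Unless $p=\infty$ and $s$ is an integer, take $F=\sum_{j}M_{j}^{-a}R_{M_{j}}$.
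Then $\EE\int_{Z}\varphi F=\sum_{j}\int_{Z}R_{M_{j}}^{2}\gtrsim J$.
The summands of $F$ are independent and symmetric, and they have $W^{s,p}$ norm $O(1)$ by Lemma~\ref{lem:random}.
If $p<\infty$, then $W^{s,p}(\T^{d})$ is isomorphic to $L^{p}$, which has type $2$ because $p>2$.
This gives $\EE\|F\|_{W^{s,p}}^{2}\lesssim J$.
If $p=\infty$, then $d'=d$ and $s=a$.
When $s$ is not an integer and $m=\lfloor s\rfloor$, the derivatives of $F$ up to order $m$ are $O(1)$, and
\[
|\nabla^{m}F(u)-\nabla^{m}F(u')|\lesssim\sum_{j}M_{j}^{m-s}\min(1,M_{j}|u-u'|)\lesssim|u-u'|^{s-m}.
\]
So $\|F\|_{W^{s,\infty}}\lesssim1$ in this case.

Finally, let $p=\infty$ and let $s=a$ be an integer.
Here we use a stopping time.
Put $F_{0}=0$,
\[
F_{j}=F_{j-1}+M_{j}^{-s}\sum_{\nu}\tau_{j,\nu}\epsilon_{M_{j},\nu}\chi_{M_{j},\nu},\qquad
\tau_{j,\nu}=\begin{cases}1&\text{if }|\nabla^{s}F_{j-1}(\nu/M_{j})|\leq\Lambda\sqrt J,\\0&\text{otherwise,}\end{cases}
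\]
and $F=F_{J}$.
The number $\tau_{j,\nu}$ depends only on the signs at earlier scales.
For fixed $u$ the increments of $\nabla^{s}F_{j}(u)$ are therefore bounded martingale differences, and $\EE|\nabla^{s}F_{j}(u)|^{2}\lesssim J$.
By Chebyshev's inequality we can fix a constant $\Lambda$, independent of $J$, such that $\EE\tau_{j,\nu}\geq1/2$ for all $j$ and $\nu$.
The expectation $\EE(\tau_{j,\nu}\epsilon_{M_{j},\nu}\epsilon_{M_{i},\nu'})$ vanishes unless $(i,\nu')=(j,\nu)$.
Hence
\[
\EE\int_{Z}\varphi F=\sum_{j,\nu}(\EE\tau_{j,\nu})\int_{Z}\chi_{M_{j},\nu}^{2}\gtrsim J.
\]
Since $\|\nabla^{s+1}F_{j-1}\|_{\infty}\lesssim\sum_{i<j}M_{i}\leq M_{j}$, the function $\nabla^{s}F_{j-1}$ varies by $O(1)$ on the support of $\chi_{M_{j},\nu}$.
Given $u$, consider the last $j$ for which $u$ lies in the support of a bump with $\tau_{j,\nu}=1$.
We see that $|\nabla^{s}F(u)|\leq\Lambda\sqrt J+O(1)$, and this is trivially true if there is no such $j$.
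The derivatives of lower order are $O(1)$.
Thus $\|F\|_{W^{s,\infty}}\lesssim\sqrt J$, and \eqref{eq:F-bound} holds in all cases.
\end{proof}

\section{Finite averages}\label{sec:finite}
A bounded function that correlates with a nilsequence has a large Gowers norm, see Green and Tao \cite[Section 11]{GT10}.
Theorem~\ref{thm:box} gives this converse to the inverse theorem with the best exponents.
For a finite abelian group $A$, the Gowers norm $\|f\|_{U^{k}(A)}$ is the box norm of $h\mapsto f(\Sigma h)$ on $A^{k}$.
For $f\colon[N]\to\C$, the number $\|f\|_{U^{k}[N]}^{2^{k}}$ is the average of $\prod_{\omega}\Cj^{|\omega|}f(n+\omega\cdot h)$ over the set $\Delta_{N}$ of those $(n,h)\in\Z\times\Z^{k}$ for which all the points $n+\omega\cdot h$ lie in $[N]$.

\begin{corollary}[Converse to the inverse theorem]\label{cor:finite}
Let $(s,p,\theta)$ be admissible and let $F\in W^{s,p}(Y)$.
\begin{enumerate}
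\item Let $A$ be a finite abelian group, and let $y\colon A\to Y$ satisfy $(y(n+\omega\cdot h))_{\omega}\in\HK(Y)$ for all $n\in A$ and $h\in A^{k}$.
Then for every $f\colon A\to\C$
\[
\big|\E_{n\in A}f(n)F(y(n))\big|\lesssim\|F\|_{W^{s,p}}\|f\|_{U^{l+1}(A)}^{\theta}\|f\|_{\infty}^{1-\theta}.
\]
\item For all $N\geq1$, $g\in\poly$ and $f\colon[N]\to\C$
\[
\big|\E_{n\in[N]}f(n)F(g(n)\Gamma)\big|\lesssim\|F\|_{W^{s,p}}\|f\|_{U^{l+1}[N]}^{\theta}\|f\|_{\infty}^{1-\theta}.
\]
\end{enumerate}
The estimate in (2) fails if $s<s(p,\theta)$, and also if $\theta=1$ and $s=s(p)$.
\end{corollary}
\begin{proof}
Part (1) is Theorem~\ref{thm:box} with $\Omega=A^{k}$.

For (2), extend $f$ by zero and let $\Omega=\{1-lN,\dots,N\}\times[N]^{l}$.
For any values of the last $l$ coordinates, $\Sigma h$ covers $[N]$ as $h_{1}$ varies.
Hence
\[
\E_{h\in\Omega}f(\Sigma h)F(g(\Sigma h)\Gamma)=\frac1k\,\E_{n\in[N]}f(n)F(g(n)\Gamma).
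\]
Put $A=\Z/2^{k}N\Z$ and regard $[N]$ as a subset of $A$.
Then $\Omega$ embeds into $A^{k}$ with density bounded below, and the values $f(\Sigma h)$ are unchanged by this embedding.
The indicator function of $\Omega$ is a product of functions of one variable.
By \eqref{eq:contraction}, the box norm of $f(\Sigma h)$ on $\Omega$ is therefore $\lesssim\|f\|_{U^{k}(A)}\lesssim\|f\|_{U^{k}[N]}$.
Now apply Theorem~\ref{thm:box}.

For the last assertion we use the notation of Section~\ref{sec:counter}.
If $d'=0$, take $f=1$ and a constant $g$.
Otherwise take $g$ from Lemma~\ref{lem:generic} and $f(n)=\varphi(g(n)\Gamma)$.
The sets $\Delta_{N}$ consist of the lattice points in translated dilates of a fixed convex body, so they form a F\o{}lner sequence.
Thus $\|f\|_{U^{k}[N]}\to\|\varphi\|_{U^{k}(Z)}$.
Letting $N\to\infty$ in (2) gives \eqref{eq:necessary}, which we have disproved.
\end{proof}

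Part (1) applies to $A=\Z/N\Z$ and $y(n)=g(n)\Gamma$ whenever this sequence has period $N$.
With $\theta=1$ it bounds the dual Gowers norm of a periodic nilsequence, independently of the period, by $\|F\|_{C^{s}}$ for any $s>s(\infty)$.
Host and Kra asked for a bound of this kind in \cite[Question 3.17]{HK12}.

Part (2) contains the following statement about Lipschitz nilsequences.
Suppose that $|f|\leq1$, $\|F\|_{W^{1,\infty}}\leq1$ and $|\E_{n\in[N]}f(n)F(g(n)\Gamma)|\geq\delta$.
If $s(\infty)<1$, as is the case for the Heisenberg nilmanifold, then $\|f\|_{U^{l+1}[N]}\gtrsim\delta$.
If $s(\infty)>1$, then $\|f\|_{U^{l+1}[N]}\gtrsim\delta^{s(\infty)}$, and this exponent cannot be lowered.

\end{document}
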